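\documentclass[12pt]{iopart}
\eqnobysec
\usepackage{iopams,amssymb}
\def\eps{\varepsilon}
\def\D{{\cal D}}
\def\M{{\cal M}}

\begin{document}

\title{Turbulent mixing of directed percolation: three-loop critical
exponents and relations valid to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the directed percolation process advected by the incompressible
Obukhov--Kraichnan ensemble,
$\langle vv\rangle\propto\delta(t-t')\,k^{-d-\xi}$, in the regime where both
the reaction and the mixing are relevant. In the double expansion in $\xi$
and $\eps=4-d$, the field dimension of this universality class has been known
to second order and the correlation length exponent to first order. We obtain
both to third order (three-loop approximation). The calculation rests on two
identities for the Green functions at zero momentum, valid to all orders in
the velocity field. They reduce the problem to the known exponents of ordinary
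directed percolation and to two new convergent integrals. The same identities
show that all corrections to the one-loop critical dimensions are divisible by
$(\eps-2\xi)^2$, and that the regime is stable precisely for
$2-z_{\rm DP}<\xi<\eps/2$, where $z_{\rm DP}$ is the dynamic exponent without
mixing. On the line $d=4-2\xi$ the density of the agent vanishes as
$|\tau|\,|\ln|\tau||^{2/5}$ with the distance $\tau$ from the transition.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:Intro}

Directed percolation (DP) is the generic universality class of continuous
transitions into an absorbing state. It describes the extinction threshold of
epidemics, populations and autocatalytic reactions \cite{Hinr,JT}. Its
exponents have been calculated to third order in $\eps=4-d$ \cite{DP3}. When
the agent is carried by a turbulent fluid, the critical behaviour can change.
A convenient model of the flow is the rapid-change ensemble, whose roughness
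is measured by an exponent $0<\xi<2$ \cite{FGV}.

The two models were coupled by Antonov, Iglovikov and Kapustin \cite{AIK}.
They established renormalizability and found, in the one-loop approximation,
a new fixed point of the renormalization group (RG). It is stable for
$\eps/12<\xi<\eps/2$ and has the exact dynamic exponent $z=2-\xi$. The
critical dimensions of the density $\psi$ and of the control parameter
$\tau$ are
\begin{equation}
\Delta_\psi=2+(\xi-3\eps)/5+\dots,\qquad
\Delta_\tau=2-(\eps+3\xi)/5+\dots
\label{one}
\end{equation}
Compressibility and finite correlation time were later included, also at one
loop \cite{Comp}. Birn\v{s}teinov\'a {\it et al} \cite{Two} calculated the
$\beta$ functions and the field renormalization of the incompressible model to
two loops; they did not consider the renormalization of $\tau$. Recently
Kalagov and Kecer \cite{FRG} estimated the exponents at $d=2$ and 3 from a
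truncated functional RG equation. They observed that their approximation gives
the same boundary $\xi=\eps/2$ as the one-loop and two-loop calculations.

In this paper we determine the critical dimensions to third order and derive
several results that hold to all orders. A direct three-loop calculation would
be very long: without the velocity there are already 167 diagrams \cite{DP3}.
It can be avoided by regarding the exponents as functions of the ratio $d/z$.
We show that, at equal $d/z$, the exponents $\beta$, $\gamma$ and
$\nu_\parallel$ of the new class agree with those of ordinary DP through
second order. In third order they differ by terms which we calculate.

The paper is arranged as follows. Section~\ref{sec:QFT} describes the model
and the results of \cite{AIK} that we use. The identities at zero momentum are
derived in section~\ref{sec:Zero} and applied to the RG functions in
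section~\ref{sec:RG}. Section~\ref{sec:FP} gives the regions of stability, and
section~\ref{sec:Dim} the critical dimensions and logarithmic corrections.
Section~\ref{sec:Conc} contains the conclusions. The two new integrals are
treated in the appendix.

\section{Description of the model and its renormalization} \label{sec:QFT}

The action for the density $\psi$, the response field $\psi^\dag$ and the
velocity ${\bf v}$ is
\begin{equation}
\fl {\cal S}=\psi^\dag(-\partial_t-v_\alpha\partial_\alpha
+\lambda_0\partial^2-\lambda_0\tau_0)\psi
+\frac{\lambda_0g_0}{2}\left((\psi^\dag)^2\psi-\psi^\dag\psi^2\right)
+{\cal S}({\bf v}),
\label{action}
\end{equation}
with integration over $t$ and ${\bf x}$ understood. The Gaussian term
${\cal S}({\bf v})$ corresponds to the correlator
$\delta(t-t')D_{\alpha\beta}({\bf x}-{\bf x}')$, where
\begin{equation}
D_{\alpha\beta}({\bf r})=\lambda_0w_0\int_{k>m}\frac{d{\bf k}}{(2\pi)^d}\,
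\frac{\delta_{\alpha\beta}-k_\alpha k_\beta/k^2}{k^{d+\xi}}\,
{\rm e}^{{\rm i}{\bf kr}}.
\label{corr}
\end{equation}

The model is multiplicatively renormalizable \cite{AIK}. Four constants
$Z_1,\dots,Z_4$ multiply the covariant time derivative, the Laplacian, the term
with $\tau$ and the cubic terms, respectively. Let $u$ and $w$ be the
renormalized counterparts of $g_0^2$ and $w_0$, with a factor $1/16\pi^2$
absorbed in each. Let $\mu$ be the reference mass and
$\gamma_i=\mu\partial_\mu\ln Z_i$ at fixed bare parameters. Then
\begin{eqnarray}
\beta_u=-u(\eps+\gamma_u),\qquad
&&\gamma_u=2\gamma_4-2\gamma_2-\gamma_1=-3u/2-3w/2+\dots,\nonumber\\
\beta_w=-w(\xi+\gamma_w),\qquad
&&\gamma_w=\gamma_1-\gamma_2=-u/8-3w/4+\dots
\label{beta}
\end{eqnarray}
There are four fixed points: the Gaussian point 1, the DP point 2 with
$w_*=0$, the passive scalar point 3 with $u_*=0$, and the new point 4. At each
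of them
\begin{equation}
z=2+\gamma_1^*-\gamma_2^*,\qquad
\Delta_\tau=2+\gamma_3^*-\gamma_2^*,\qquad
\Delta_\psi=(d+\gamma_1^*)/2.
\label{dims}
\end{equation}

We fix the constants $Z_i$ by normalization conditions at zero frequencies and
momenta and $\tau=\mu^2$. The renormalized functions and the $\gamma_i$ are
then series in $u$ and $w$ with coefficients regular at $\eps=\xi=0$. The
dimensions (\ref{dims}) do not depend on the choice of scheme \cite{Book}.

\section{Green functions at zero momentum} \label{sec:Zero}

We choose units with $\lambda_0=1$ and set all external momenta to zero. Write
the inverse response function as $s+\tau_0+\Sigma(s,\tau_0)$ with
$s=-{\rm i}\omega$, and define at zero frequency
\begin{equation}
\Gamma_1=1+\partial_s\Sigma,\qquad \Gamma_3=1+\partial_{\tau_0}\Sigma .
\end{equation}
Let $\Gamma_4$ be the 1-irreducible vertex with one incoming and two outgoing
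legs at zero frequencies, divided by its bare value. The products
$Z_i\Gamma_i$ are the renormalized functions.

By transversality, a velocity vertex that carries an external leg is
proportional to the momentum of that leg \cite{AIK}. In our functions the
velocity therefore acts only on internal lines. We call a diagram with its
velocity lines erased a skeleton, and read it as a history of particles. A
particle branches with weight $g_0/2$, and a pair coalesces with weight
$-g_0$. The velocity lines are instantaneous, so the internal lines present at
any moment have zero total momentum. Between two reactions $n$ particles
evolve with the operator $\exp\{-t(H_n+n\tau_0)\}$, where \cite{FGV}
\begin{equation}
H_n=\sum_ip_i^2+\sum_{i<j}
\left[D_{\alpha\beta}({\bf x}_i-{\bf x}_j)-D_{\alpha\beta}(0)\right]
p_{i\alpha}p_{j\beta}.
\label{H}
\end{equation}
This operator has a limit at $m=0$, which we take. For nonzero total momentum
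${\bf P}$ there is the further term $D_{\alpha\beta}(0)P_\alpha P_\beta/2$. It
enters only the normalization of $Z_2$, and in it we put $m=\mu$.

Denote by $K$ the amplitude of a skeleton at fixed reaction times and
$\tau_0=0$, summed over all velocity lines. Then
\begin{eqnarray}
\fl \Sigma=\frac{g_0^2}{2}\int_0^\infty dt\,K_0\,{\rm e}^{-(s+2\tau_0)t}
\nonumber\\
-g_0^4\int_0^\infty d^3t\,\left(\frac{K_a}{2}+K_b\right)
{\rm e}^{-s(t_1+t_2+t_3)-\tau_0(2t_1+3t_2+2t_3)}+O(g_0^6).
\label{Sigma}
\end{eqnarray}
Here $K_0(t)$ is the probability density for two particles released at one
point to meet at time $t$. The two-loop histories are $1\to2\to3\to2\to1$. In
$K_a$ the products of the second branching coalesce with each other, and in
$K_b$ one of them coalesces with the third particle. Differentiation gives
$\Gamma_1=1-f+O(g_0^4)$ and the first identity,
\begin{equation}
\Gamma_3-1=2(\Gamma_1-1)+X,
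\label{id1}
\end{equation}
where
\begin{eqnarray}
f=\frac{g_0^2}{2}\int_0^\infty dt\,t\,K_0\,{\rm e}^{-2\tau_0t},
\label{f}\\
X=g_0^4\int_0^\infty d^3t\;t_2\left(\frac{K_a}{2}+K_b\right)
{\rm e}^{-\tau_0(2t_1+3t_2+2t_3)}+O(g_0^6).
\label{X}
\end{eqnarray}

In a loop diagram for $\Gamma_4$ the latest reaction is a coalescence that
produces one of the outgoing legs. The other leg comes from either a branching
or a coalescence. In the first case it is emitted by an internal line of a
diagram for $\Sigma$, with weight $g_0$ per unit time and no transfer of
momentum. This is a mass insertion, as in calculations of the DP equation of
state \cite{JKO}. After division by the bare value $g_0/2$, such diagrams sum
to $2\partial_{\tau_0}\Sigma$. We obtain the second identity,
\begin{equation}
\Gamma_4-1=2(\Gamma_3-1)+Y,
\label{id2}
\end{equation}
where $Y$ collects the diagrams in which both outgoing legs come from
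coalescences.

These diagrams need at least three branchings, so $Y=O(g_0^4)$. In that order
each history has the relative weight $g_0^4/2$. Any one of three particles can
undergo the third branching. The skeleton is irreducible if its two products
coalesce with the other two particles, which can happen in two ways.

Let the first two branchings be separated by the time $p/2$, and label by 0
the particle that is a spectator of the second one. The skeleton consists of
three arms that join the second branching to the third. Their lengths (the
total durations of their lines) are $r_0=p+n_0$, $r_1=n_1$ and $r_2=n_2$. The
smallest $n_k$ belongs to the particle that branches last. The change from the
four reaction times to $p$ and $n_i$ has the Jacobian $1/8$. Hence
\begin{equation}
Y=\frac{g_0^4}{8}\int_0^\infty dp\,d^3n\,K_Y\,
{\rm e}^{-\tau_0(r_0+r_1+r_2)}+O(g_0^4w_0^2,\,g_0^6).
\label{Y}
\end{equation}

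A reducible skeleton can become irreducible when velocity lines are added.
With a single line of momentum ${\bf k}$ such a diagram vanishes. Indeed,
cutting that line and the bridge of the skeleton isolates a part that depends
on no momentum other than ${\bf k}$. This part is proportional to $k_\alpha$
and is annihilated by the transverse projector. Such diagrams thus contribute
only to the remainder in (\ref{Y}).

\section{RG functions} \label{sec:RG}

Introduce the effective exponents
\begin{equation}
\theta_i=\D_\tau\ln\Gamma_i\big|_{\tau=\mu^2},\qquad
\D_\tau=\tau\partial_\tau,\qquad i=1,3,4.
\end{equation}
The constants $Z_i$ drop out of them, so they are power series in $u$, $w$,
$\eps$ and $\xi$. At a fixed point the RG equation gives
$\theta_i^*=-\gamma_i^*/\Delta_\tau$. From (\ref{id1}) and (\ref{id2}),
\begin{equation}
\fl \ln\Gamma_3-2\ln\Gamma_1=X-f^2+O(g_0^6),\qquad
\ln\Gamma_4-2\ln\Gamma_3=Y-4f^2+O(g_0^6).
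\label{logs}
\end{equation}
It follows that, to all orders in $w$,
\begin{equation}
\gamma_1=O(u),\qquad \gamma_3=2\gamma_1+O(u^2),\qquad
\gamma_4=4\gamma_1+O(u^2),
\label{124}
\end{equation}
and likewise for the $\theta_i$. Since $\theta_1=u(1/8+\dots)$, the ratios
\begin{equation}
A=\frac{\theta_3-2\theta_1}{\theta_1^2},\qquad
B=\frac{\theta_4-2\theta_3}{\theta_1^2}
\label{AB}
\end{equation}
are also power series in $u$, $w$, $\eps$ and $\xi$. We shall see that the
three-loop exponents require only their constant and linear terms. At $w=0$
they belong to ordinary DP and do not depend on $\xi$. The only new
coefficients are therefore those of $w$.

To find them we expand the amplitudes to first order in the second term of
(\ref{H}), in the spirit of the expansion of these operators for the passive
scalar \cite{GK}. Without the velocity, a line of duration $t_l$ carries the
factor $\exp(-t_lp_l^2)$. Let $M$ be the matrix of the quadratic form
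$\sum_lt_lp_l^2$ in the $\ell$ loop momenta, and $U=\det M$. Then
$K=(4\pi)^{-\ell d/2}U^{-d/2}$. We write the Gaussian covariance of the line
momenta as $\langle p_{i\alpha}p_{j\beta}\rangle=\delta_{\alpha\beta}G_{ij}/2$.
Since the total momentum vanishes,
\begin{equation}
\sum_{i<j}\int dt\,G_{ij}=-\frac12\sum_lt_lG_{ll}=-\frac{\ell}{2},
\label{sum}
\end{equation}
where the first sum is over the pairs of lines present at time $t$.

Now let a velocity line transfer the momentum ${\bf k}$ between the lines $i$
and $j$ at time $t$. Completing the square produces a factor
$\exp(-\sigma_{ij}k^2)$. Here $\sigma_{ij}(t)$ is the electrical resistance
between the two points of attachment, each line being a resistor equal to its
duration. The accompanying shifts of the momenta are parallel to ${\bf k}$ and
are removed by the projector. The relative correction to $K$ is thus
\begin{equation}
\fl w_0\frac{d-1}{2}\sum_{i<j}\int dt\,G_{ij}\int\frac{d{\bf k}}{(2\pi)^d}
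\frac{1-{\rm e}^{-\sigma_{ij}k^2}}{k^{d+\xi}}
=\frac{4\eta}{\xi}\sum_{i<j}\int dt\,G_{ij}\,(\mu^2\sigma_{ij})^{\xi/2},
\end{equation}
where $\eta=3w/4$ up to terms of second order.

Because $A$ and $B$ are regular, we may let $\xi\to0$ at fixed small $\eps>0$,
where the integrals for $f$, $X$ and $Y$ converge. By (\ref{sum}), the pole in
$\xi$ and all other constants only multiply each loop by a common factor. We
absorb that factor into a coupling $\hat u\propto g_0^2$, which cancels in
(\ref{AB}) at $u=0$. To first order in $\eta$ this gives
\begin{eqnarray}
g_0^{2\ell}K=\hat u^{\ell}\,U^{\kappa-2}(1+\eta R),\qquad
\kappa=\eps/2-\eta,\nonumber\\
R=\ln U+2\sum_{i<j}\int dt\,G_{ij}\,(\ln\sigma_{ij}+2).
\label{R}
\end{eqnarray}

By (\ref{sum}), $R$ is invariant under a common rescaling of the times. For a
single loop of duration $T$ one has $U=2T$, $G_{12}=-1/2T$ and
$\sigma_{12}=2t(T-t)/T$, so that $R=0$. Hence
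$f=\hat u\,\Gamma(\kappa)\tau_0^{-\kappa}/8$. In the two-loop integrals
(\ref{X}) and (\ref{Y}) a subdivergence arises when one loop shrinks to a
point. There $R$ tends to the sum of two one-loop expressions, that is, to
zero. The terms with $R$ thus have only the overall pole. Its coefficients are
the convergent integrals
\begin{eqnarray}
J_X=\int_0^\infty d^3t\,\delta(1-t_2)
\left(\frac{R_a}{2U_a^2}+\frac{R_b}{U_b^2}\right)=-0.01701(2),
\nonumber\\
J_Y=\frac18\int_0^\infty dp\,d^3n\,\delta(1-n_1-n_2)\,\frac{R_Y}{U_Y^2}
=0.0048(1).
\label{J}
\end{eqnarray}
The integrands and their evaluation are given in the appendix.

The terms without $R$ are elementary; see (\ref{gauss}). With the notation
$L=\ln(4/3)$,
\begin{eqnarray}
X-f^2=\hat u^2\,\Gamma(2\kappa)\,\tau_0^{-2\kappa}
\left[(9L-1)/32+O(\kappa)+\eta J_X\right],\nonumber\\
Y-4f^2=\hat u^2\,\Gamma(2\kappa)\,\tau_0^{-2\kappa}
\left[1/8+O(\kappa)+\eta J_Y\right].
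\end{eqnarray}
It is essential that the terms without $R$ depend on $\eps$ and $\eta$ only
through $\kappa$. We apply $\D_\tau$, divide by $(\D_\tau f)^2$ and restore
the terms linear in $u$:
\begin{eqnarray}
A=2-18L+A_uu+A_\kappa\kappa-64J_X\,\eta+\dots,\nonumber\\
B=-8+B_uu+B_\kappa\kappa-64J_Y\,\eta+\dots
\label{ABlin}
\end{eqnarray}
The dots denote terms of second order. The numbers $A_{u,\kappa}$ and
$B_{u,\kappa}$ are those of ordinary DP and will not be needed separately.

\section{Fixed points and regions of stability} \label{sec:FP}

Put
\begin{equation}
\delta=\eps-2\xi,\qquad \xi_c(\eps)=2-z_{\rm DP}(\eps).
\end{equation}
From (\ref{beta}) and (\ref{124}),
\begin{equation}
\beta_u/u-2\beta_w/w=-\delta-2\gamma_4+3\gamma_1=-\delta-5\gamma_1+O(u^2).
\label{flow}
\end{equation}
A fixed point is infrared stable if the eigenvalues of the matrix
$\Omega=\partial(\beta_u,\beta_w)/\partial(u,w)$ have positive real parts.

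At point 2 the eigenvalue associated with $w$ is
$-\xi-\gamma_w^*=\xi_c-\xi$, as noted in \cite{FRG}.

At point 3 equation (\ref{flow}) shows that the eigenvalue associated with $u$
is exactly $-\delta$.

Point 4 solves the equations $\eps+\gamma_u=0$ and $\xi+\gamma_w=0$. Their
Jacobian with respect to $u$ and $w$ is $15/16+\dots$, so the solution is a
unique pair of power series in $\eps$ and $\xi$. Point 3 satisfies both
equations when $\delta=0$, and point 2 does when $\xi=\xi_c$. By uniqueness,
$u_*$ is divisible by $\delta$ and $w_*$ by $\xi-\xi_c$:
\begin{equation}
u_*=\delta\,(4/5+\dots),\qquad w_*=(\xi-\xi_c)(8/5+\dots).
\label{fp4}
\end{equation}
At this point $\det\Omega=u_*w_*(15/16+\dots)$ and
${\rm tr}\,\Omega=u_*(3/2+\dots)+w_*(3/4+\dots)$. It is therefore stable if
and only if both coordinates are positive, that is, for
\begin{equation}
2-z_{\rm DP}(\eps)<\xi<\eps/2.
\label{region}
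\end{equation}

Thus no gaps or overlaps between the regimes appear in any order, a
possibility left open in \cite{AIK}, and the boundary $\xi=\eps/2$ remains
straight. The lower boundary is analogous to Sak's criterion for long-range
interactions \cite{Sak}. Its coefficient of $\eps^2$ is $0.02921$, which
corrects the numerical value $0.0286$ of \cite{Two}.

\section{Critical scaling and critical dimensions} \label{sec:Dim}

The exponents of the stationary density, the susceptibility and the
correlation time are
\begin{equation}
\beta=\frac{\Delta_\psi}{\Delta_\tau},\qquad
\gamma=\frac{d+z-2\Delta_\psi}{\Delta_\tau},\qquad
\nu_\parallel=\frac{z}{\Delta_\tau}.
\label{expo}
\end{equation}
They satisfy $(3-\zeta)\nu_\parallel=2\beta+\gamma$, where
\begin{equation}
\zeta=2-d/z.
\end{equation}
At point 4 one has exactly $\zeta=\delta/(2-\xi)$.

At both points 2 and 4 the equation $\eps+\gamma_u^*=0$ holds. Together with
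(\ref{dims}) it gives $\Delta_\psi=2+\gamma_4^*-\gamma_2^*$. Writing
$\theta=\theta_1^*$, we find
\begin{eqnarray}
\beta=1+\theta_3^*-\theta_4^*=1-2\theta-(A_*+B_*)\theta^2,\nonumber\\
\gamma=1+\theta_3^*=1+2\theta+A_*\theta^2,\nonumber\\
\nu_\parallel=1+\theta_3^*-\theta_1^*=1+\theta+A_*\theta^2.
\label{param}
\end{eqnarray}
The relation between the exponents becomes an exact equation for $\theta$:
\begin{equation}
5\theta+(4A_*+2B_*)\theta^2=\zeta\,(1+\theta+A_*\theta^2).
\label{theta}
\end{equation}

Its solution is $\theta=\zeta/5+O(\zeta^2)$, whatever the values of $A_*$ and
$B_*$. At point 4 this gives
\begin{equation}
\Delta_\psi=d/2-\delta/10+O(\delta^2),\qquad
\Delta_\tau=2-\xi-\delta/5+O(\delta^2)
\label{exact}
\end{equation}
to all orders in $\xi$. The explicit terms coincide with (\ref{one}), so every
correction to the one-loop dimensions contains the factor $(\eps-2\xi)^2$.

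To solve (\ref{theta}) to third order we need $A_*$ and $B_*$ to first order.
In that order, at both fixed points, $\kappa=3u_*/4$ by (\ref{beta}) and
$u_*=8\theta=8\zeta/5$. Hence (\ref{ABlin}) takes the form
\begin{equation}
\fl A_*=2-18L+A_1\zeta-64J_X\eta_*+\dots,\qquad
B_*=-8+B_1\zeta-64J_Y\eta_*+\dots,
\end{equation}
with {\it the same} numbers $A_1$ and $B_1$ at the two points. They differ
only in that $\eta_*=0$ at point 2, while $\eta_*=\xi-\zeta/5+\dots$ at point
4 by (\ref{fp4}).

According to (\ref{theta}), small changes $A'$ and $B'$ of $A_*$ and $B_*$ at
fixed $\zeta$ shift $\theta$ by $-(4A'+2B')\zeta^2/125$. By (\ref{param}),
they shift $\beta$, $\gamma$ and $\nu_\parallel$ by $\zeta^2/125$ times
$3A'-B'$, $-3A'-4B'$ and $A'-2B'$, respectively. We arrive at the three-loop
exponents of the new universality class:
\begin{eqnarray}
\fl \beta=1-\frac{2\zeta}{5}+\frac{4-54L}{125}\,\zeta^2+b_\beta\zeta^3
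+\frac{64}{125}(J_Y-3J_X)\left(\xi-\frac{\zeta}{5}\right)\zeta^2,\nonumber\\
\fl \gamma=1+\frac{2\zeta}{5}+\frac{36+54L}{125}\,\zeta^2+b_\gamma\zeta^3
+\frac{64}{125}(3J_X+4J_Y)\left(\xi-\frac{\zeta}{5}\right)\zeta^2,\nonumber\\
\fl \nu_\parallel=1+\frac{\zeta}{5}+\frac{23-18L}{125}\,\zeta^2+b_\nu\zeta^3
+\frac{64}{125}(2J_Y-J_X)\left(\xi-\frac{\zeta}{5}\right)\zeta^2,
\label{main}
\end{eqnarray}
with corrections of fourth order in $\zeta$ and $\xi$. The coefficients of the
last terms are $0.0286(1)$, $-0.0162(2)$ and $0.0137(1)$.

Without their last terms, these formulas describe ordinary DP, which fixes the
numbers $b$. The three-loop results for ordinary DP are \cite{DP3}
\begin{eqnarray}
\beta_{\rm DP}=1-\eps/6-0.01128\,\eps^2-0.01574\,\eps^3,\nonumber\\
\gamma_{\rm DP}=1+\eps/6+0.06684\,\eps^2-0.03616\,\eps^3,\nonumber\\
z_{\rm DP}=2-\eps/12-0.02921\,\eps^2+0.02921\,\eps^3.
\label{DP}
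\end{eqnarray}
At point 2, therefore, $\zeta=5\eps/12-0.01185\,\eps^2+0.03480\,\eps^3$.
Eliminating $\eps$ gives
\begin{equation}
b_\beta=-0.0378,\qquad b_\gamma=-0.6360,\qquad b_\nu=-0.1897.
\end{equation}
Finally, from (\ref{expo}) with $z=2-\xi$ we obtain the extension of
(\ref{one}) to third order:
\begin{eqnarray}
\Delta_\psi=\frac d2-\frac{\delta}{10}-\frac{2+18L}{125}\,\delta^2
-0.0212\,\xi\delta^2+0.0643\,\delta^3,\nonumber\\
\Delta_\tau=2-\xi-\frac{\delta}{5}-\frac{9(1-L)}{125}\,\delta^2
-0.0325\,\xi\delta^2+0.0604\,\delta^3.
\label{final}
\end{eqnarray}
The decimal coefficients are uncertain by about one unit in the last place.

Three comparisons with earlier calculations are possible. First, the
second-order terms of (\ref{main}) were derived without (\ref{DP}), and at
point 2 they reproduce the $\eps^2$ terms of $\beta_{\rm DP}$ and
$\gamma_{\rm DP}$. Second, the mixed two-loop term of $Z_4$ in \cite{Two} is
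four times that of $Z_1$, as (\ref{id1}) and (\ref{id2}) require. Third,
substitute the fixed point (48), (49) of \cite{Two} into their anomalous
dimension (37). The terms in $\xi\delta$ cancel, and the coefficient of
$\delta^2$ is that of $\Delta_\psi$ in (\ref{final}).

Consider now the boundary $\delta=0$. It contains the physical cases $d=3$,
$\xi=1/2$ and $d=2$, $\xi=1$. At large times $K_0\propto t^{-d/(2-\xi)}$ with
a positive amplitude \cite{FGV}, so on this line $f$ grows as $|\ln\tau_0|$.
The coefficient of $u$ in $\gamma_1$ at point 3 is thus strictly negative for
finite $\xi$ as well. By (\ref{flow}), the running value of $-\gamma_1$ at the
momentum scale $k\to0$ is $1/[5\ln(\mu/k)]$. Integrating the RG equations with
(\ref{124}), we find that $\Gamma_1$, $\Gamma_3$ and $\Gamma_4$ behave as
$|\ln|\tau||$ to the powers $-1/5$, $-2/5$ and $-4/5$.

The stationary density scales as $|\tau|\Gamma_3/\Gamma_4$, the susceptibility
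as $1/(|\tau|\Gamma_3)$ and the correlation time as
$\Gamma_1/(|\tau|\Gamma_3)$. Hence
\begin{equation}
\fl \langle\psi\rangle\propto|\tau|\,|\ln|\tau||^{2/5},\qquad
\chi\propto|\tau|^{-1}|\ln|\tau||^{2/5},\qquad
t_c\propto|\tau|^{-1}|\ln|\tau||^{1/5}.
\label{log}
\end{equation}
These powers are the same along the whole line. For ordinary DP at $d=4$ they
are $1/3$, $1/3$ and $1/6$ \cite{JT}.

\section{Conclusion} \label{sec:Conc}

We have obtained the three-loop exponents (\ref{main}), (\ref{final}) of
directed percolation in an incompressible rapid-change flow. The region of
stability (\ref{region}), the terms (\ref{exact}) linear in $\eps-2\xi$ and
the logarithmic corrections (\ref{log}) receive no corrections from higher
orders.

These are results of the perturbative RG. Their use at finite $\xi$ assumes,
as usual, that no further operator becomes relevant. The series are presumably
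asymptotic and will need resummation far from the line $d=4-2\xi$. The
expressions (\ref{main}) in terms of $J_X$ and $J_Y$ involve no numerical
approximation of our own. The values of these two integrals come from
quadrature, and we know of no independent three-loop result to compare them
with.

The derivation used two properties of the flow: incompressibility and
vanishing correlation time. It would be interesting to apply it to other
reaction-diffusion models mixed by the same ensemble.

\appendix
\section{Calculation of the integrals}

Each two-loop skeleton has two nodes joined by three arms, and
$U=r_0r_1+r_1r_2+r_2r_0$. Below $\{i,j,k\}=\{0,1,2\}$, and the first branching
lies on arm 0.

For lines on different arms $i$ and $j$ one has $G=\mp r_k/U$. The upper sign
applies if time runs towards the same node on both lines. If the points of
attachment divide the arms as $r_i=l_i+m_i$, with $l_i$ measured from the
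earlier node, Kirchhoff's rules give
\begin{equation}
\sigma_{ij}=\left[r_k(l_i+l_j)(m_i+m_j)+r_jl_im_i+r_il_jm_j\right]/U.
\label{sigma}
\end{equation}
The three-particle interval, of duration $t$, contributes $-Q$ to $R$, where
\begin{equation}
\fl Q=\frac2U\sum_{i<j}r_k\int_0^tds\,(\ln\sigma_{ij}+2),\qquad
(l_0,l_1,l_2)=(p+s,s,s).
\end{equation}

For two simultaneous lines on the same arm, $G=-1/\rho_i$ and
$\sigma=y(1-y/\rho_i)$. Here $\rho_i=U/(r_j+r_k)$, and $y$ is the distance
between the points along the arm. If the lines coexist for a time $y/2$, they
contribute $-\chi_i(y)$, where
\begin{equation}
\chi_i(y)=(y/\rho_i)\ln y-(1-y/\rho_i)\ln(1-y/\rho_i).
\end{equation}

In $J_X$ put $t=t_2=1$, $p=2t_1$ and $q=2t_3$. Then
\begin{eqnarray}
\fl R_a=\ln U-\chi_0(p)-\chi_0(q)-Q,\qquad (r_0,r_1,r_2)=(1+p+q,1,1),
\nonumber\\
\fl R_b=\ln U-\chi_0(p)-\chi_1(q)-Q,\qquad (r_0,r_1,r_2)=(1+p,1+q,1).
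\label{Rab}
\end{eqnarray}
In $J_Y$ let $t=n_k$ be the smallest of the $n$'s. Then
\begin{eqnarray}
R_Y=\ln U-\chi_0(p)-\chi_i(n_i-t)-\chi_j(n_j-t)-Q+C,\nonumber\\
C=\frac{2r_k}{U}\int_0^{[\min(n_i,n_j)-t]/2}db\;
\ln\frac{\sigma^{+-}\sigma^{-+}}{\sigma^{++}\sigma^{--}}.
\label{RY}
\end{eqnarray}
The term $C$ describes exchange between the arms $i$ and $j$ in the
four-particle interval. The superscripts specify the points in (\ref{sigma}):
$+$ means $m=n-t-b$ and $-$ means $m=b$ on the corresponding arm. Equations
(\ref{sigma})--(\ref{RY}) define the integrals (\ref{J}) completely.

We first treat the terms without $R$. Integration over the common scale of the
times gives $\Gamma(2\kappa)\,[\tau_0(r_0+r_1+r_2)]^{-2\kappa}$. With $x=n_1$
and $v=x(1-x)$, the remaining integrals for the skeletons $a$, $b$ and $Y$
are, up to $O(\kappa)$,
\begin{eqnarray}
\frac18\int_0^\infty\frac{y\,dy}{(2y+3)^{2-\kappa}(y+3)^{2\kappa}}
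=\frac1{32}\left(\frac1\kappa+L-1\right),\nonumber\\
\frac14\int_0^\infty\frac{dp\,dq}{[(p+2)(q+2)-1]^2}=\frac L4,\nonumber\\
\frac18\int_0^1dx\int_0^\infty\frac{r\,dr}{(r+v)^{2-\kappa}(r+1)^{2\kappa}}
=\frac18\left(\frac1\kappa+1\right).
\label{gauss}
\end{eqnarray}
The poles are cancelled by $f^2$ and $4f^2$, because
$\Gamma^2(\kappa)=2\Gamma(2\kappa)[1/\kappa+O(\kappa)]$.

Several terms with $R$ contain the same double integral. For one point on arm
0 and one on another arm, a star--triangle transformation gives
$\sigma=h+y_1y_2/(y_1+y_2)$ and $U\propto y_1+y_2$. Here $y_1$ and $y_2$
differ from $l_0$ and $m_0$ by constants. The weight $(y_1+y_2)^{-3}$ on the
region $y_1>c_1$, $y_2>c_2$ has the integral $1/2c$, with $c=c_1+c_2$. In the
variables $1/y_1$ and $1/y_2$, the resistance depends only on their sum. The
average of $\ln\sigma$ is then elementary:
\begin{eqnarray}
\fl \M(c_1,c_2,h)=\ln c-\frac32-\frac{c_1}{c_2}\ln\frac{c_1}{c}
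-\frac{c_2}{c_1}\ln\frac{c_2}{c}
+\frac{S}{3P}\Bigg\{\left(1+\frac{3P}{S}\right)\ln(1+S)-P\nonumber\\
+\sum_{i=1,2}\left[a_i^2(3+a_i)\ln\frac{S}{a_i}
-(1+a_i)^3\ln\frac{1+S}{1+a_i}\right]\Bigg\},
\end{eqnarray}
where $a_i=h/c_i$, $S=a_1+a_2$ and $P=a_1a_2$. We also use
\[
F(y)=\int_0^1dx\,(1-x)\ln(1+xy).
\]
The integrals that remain below were evaluated by hand, with series expansions
and low-order quadrature rules. The errors in (\ref{J}) are estimates of the
quadrature error, not rigorous bounds.

With $s'=1-s$, the contribution of skeleton $a$ to $J_X$ is
\[
\fl \frac1{96}\int_0^1ds\left[\frac{\ln2}{2}-1
+\frac32\M\left(\frac{3s}2,\frac{3s'}2,0\right)
-2\M\left(\frac{3s}2,\frac{3s'}2,\frac{ss'}2\right)\right]=-0.009693.
\]
For skeleton $b$ we separate the numerators of the $\sigma_{ij}$ in $Q$. All
other terms integrate in closed form, and the contribution is
\[
\frac14\left[\frac32L\ln3-2\,{\rm Li}_2(-1/3)-2I_1-4I_2\right]=-0.007314,
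\]
where
\begin{eqnarray*}
\fl I_1=\int_0^1ds\int_0^\infty\frac{dp\,dq}{U_b^3}
\left\{2+\ln[2pq+3ps'+3qs+ss'(6+p+q)]\right\}=0.08501,\\
\fl I_2=\int_0^1ds\int_0^\infty\frac{dp\,dq}{U_b^3}(1+q)
\left\{1+\ln[s(6+p+4q)+p(3+2q)]\right\}=0.23785.
\end{eqnarray*}
The sum of the two contributions is $J_X=-0.01701$.

Next write $8J_Y=T_1+\dots+T_6$. Here $U=r_0+v$, and we put
$\bar x=\min(x,1-x)$. The separate terms are calculated with a common cutoff
on $U$, which drops out of each $T_n$.

The terms $\ln U$ and $\chi_0$ are integrated over $p$ and then over $U$. This
gives
\[
\fl T_1=\frac{\pi^2-9}{4}+\frac14\int_0^1dx
\left[\ln^2(v+\bar x)+3\ln(v+\bar x)\right]=-0.09574.
\]
In the terms $\chi_1$ and $\chi_2$ we take the ratio of the argument to
$\rho_i$ as an integration variable, which produces the function $F$:
\[
\fl T_2=\frac34-\frac{\pi^2}{12}+\int_0^{1/3}dy\,\frac{(1-y)F(y)}{y(1+y)}
+4\int_1^\infty dy\,\frac{F(y^2/(2y+1))}{(1+y)(2y+1)}=0.26670.
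\]
For the pair $(1,2)$ in $Q$, put $y=2s$, $a=|1-2x|$ and $E=1+2y-a^2$. Then
$\sigma_{12}=y(1-y)-a^2y^2/4U$ and $4U>E$. With $q=E/4U$,
\begin{eqnarray*}
\fl T_3=\int_0^1da\int_0^{1-a}dy\,\Bigg\{[\ln(y-y^2)+2]
\left(\ln E-\frac yE\right)\\
\fl\qquad -\int_0^1\frac{dq}{q}(1-q)\left(1-q+\frac{2qy}{E}\right)
\ln\left(1-\frac{qa^2y}{(1-y)E}\right)\Bigg\}=0.1045+0.0089.
\end{eqnarray*}
The pairs $(0,1)$ and $(0,2)$ contribute equally. With $r=r_2$ and $m=1-r-s$,
\[
\fl T_4=-2\int_0^1dr\int_0^{\min(r,1-r)}\frac{r\,ds}{s+r(1-r)}
\left[2+\M(s+sr,\,rm,\,sm)\right]=-0.3604.
\]

In the term $C$ put $a=t+b$. For $k=1,2$, the integration over $p$ and $n_0$
gives
\begin{eqnarray*}
T_5=2\int_0^{1/2}da\int_0^a\frac{t\,dt}{2a-t^2}\,[N(1-a)-N(a)]=0.0407,\\
N(l)=\M(c_1,c_2,h)-\ln(c_2+h)-2F\left(-\frac{c_2^2}{c(c_2+h)}\right),
\end{eqnarray*}
where $c_1=a+tl$, $c_2=a-t+tm$, $h=lm$ and $m=1-t-l$. For $k=0$,
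\[
\fl T_6=2\int_0^1dx\int_{0<b<a,\ a+b<\bar x}da\,db\int_{a-b}^\infty
\frac{r_0\,dr_0}{U^3}\,
\ln\frac{\sigma^{+-}\sigma^{-+}}{\sigma^{++}\sigma^{--}}=0.0890-0.0148.
\]
Here
\begin{eqnarray*}
\sigma^{++}=2a(1-2a)-a^2(1-2x)^2/U,\\
\sigma^{+-}=y(1-y)-[y(1-y)-ay-b(1-y)]^2/U,\qquad y=x-a+b.
\end{eqnarray*}
The resistance $\sigma^{--}$ follows from $\sigma^{++}$ by $a\to b$, and
$\sigma^{-+}$ from $\sigma^{+-}$ by $x\to1-x$. The first number in $T_6$ is
obtained with the resistances at $U=\infty$, and the second is the remainder.

The sum is $8J_Y=0.0388$, with an estimated error below $0.0008$. This is the
value used in (\ref{J}).

\end{document}
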